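\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Hajnal--Szemer\'edi theorem for clique counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gerbner [Discrete Mathematics, 2024] gives the largest number of copies of $K_s$ in an $n$-vertex graph without $k+1$ disjoint copies of $K_r$, when $k$ is fixed and $n$ is large. We determine this number exactly for \emph{every} $k$ and all large $n$, for all but finitely many pairs $s\ge r\ge 2$. This includes the case $s=r$ for all large $r$, which is the analogue of the Erd\H{o}s matching conjecture for the cliques of a graph. We also show that the number of extremal constructions grows with $r$, and that our formula fails whenever $2\le s<r$.
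\end{abstract}
\maketitle
\begin{center}MSC2020: 05C35, 05C70.\end{center}

\section{Introduction}

Many problems in extremal graph theory ask how many copies of one graph force a copy of another. Write $N_s(G)$ for the number of copies of $K_s$ in $G$, and $\ex(n,K_s,F)$ for the maximum of $N_s(G)$ over all $F$-free graphs $G$ on $n$ vertices. Tur\'an's theorem determines $\ex(n,K_2,K_r)$, and Zykov~\cite{zykov} determined $\ex(n,K_s,K_r)$ for all $s$. The systematic study of such functions goes back to Alon and Shikhelman~\cite{as}.

A \emph{$K_r$-tiling} is a collection of vertex-disjoint copies of $K_r$. It is \emph{perfect} if it covers every vertex. The minimum degree that forces a perfect tiling is given by the following classical result.

\begin{thm}[Hajnal and Szemer\'edi~\cite{hs}]\label{hs}
If $r$ divides $n$, then every $n$-vertex graph with minimum degree at least $(1-1/r)n$ has a perfect $K_r$-tiling.
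\end{thm}

Conditions on the number of edges have been harder to obtain. Erd\H{o}s and Gallai~\cite{eg} found how many edges force a matching of any given size. Allen, B\"ottcher, Hladk\'y and Piguet~\cite{abhp} solved the corresponding problem for $K_3$-tilings in large graphs, and Hou, Hu, Liu and Zhang~\cite{hhlz} solved it asymptotically for $K_4$-tilings.

This paper concerns the number of \emph{cliques} that forces a $K_r$-tiling of size $k+1$, that is, the function $\ex(n,K_s,(k+1)K_r)$ for $s\ge r$. Let $T_m(n)$ be the balanced complete $m$-partite graph on $n$ vertices, and let $\vee$ denote the join. For $n\ge r(k+1)$ and $1\le m<r$, set
\[E_m(n,k):=K_{(r-m)(k+1)-1}\vee T_m\big(n-(r-m)(k+1)+1\big).\]
Let $E_0(n,k)$ consist of $K_{r(k+1)-1}$ and $n-r(k+1)+1$ isolated vertices.

Wang~\cite{wang} solved the problem for $r=2$. For general $r$ and \emph{fixed} $k$, Gerbner, Methuku and Vizer~\cite{gmv} found the order of magnitude. Zhang, Chen, Gy\H{o}ri and Zhu~\cite{zcgz} found the exact value when $s=r$, and Gerbner proved the following.

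\begin{thm}[Gerbner~\cite{gerbner}]\label{gerbner}
Fix $s\ge r\ge2$ and $k\ge 0$. For all sufficiently large $n$ there is an $m$ such that $\ex(n,K_s,(k+1)K_r)=N_s(E_m(n,k))$.
\end{thm}

When $k$ may be linear in $n$, the problem is close to the Erd\H{o}s matching conjecture. Chi, Sun and Wang recently proved that conjecture for large matchings.

\begin{thm}[Chi, Sun and Wang~\cite{csw}]\label{emc}
Fix $r\ge3$. Let $k$ be sufficiently large and $n\ge r(k+1)$. An $r$-uniform hypergraph on $n$ vertices without $k+1$ disjoint edges has at most $\max\big\{\binom{r(k+1)-1}{r},\binom nr-\binom{n-k}r\big\}$ edges.
\end{thm}

Applied to the hypergraph of $r$-cliques of a graph, Theorem~\ref{emc} determines $\ex(n,K_r,(k+1)K_r)$ when the first term is the larger. However, this happens only for $n\le(r+1/2+o(1))k$. Beyond that range the extremal hypergraph is not the clique hypergraph of any graph.

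Our main result covers the whole range of $k$.

\begin{thm}\label{main}
There is an absolute constant $s_0$ with the following property. For all $r\ge2$ and $s\ge\max\{r,s_0\}$ there is an $n_0=n_0(r,s)$ such that, whenever $n\ge n_0$ and $0\le k\le n/r-1$,
\[\ex(n,K_s,(k+1)K_r)=\max_{0\le m<r}N_s(E_m(n,k)).\]
\end{thm}

Since $s_0$ does not depend on $r$, only finitely many pairs $s\ge r$ are excluded. In particular, Theorem~\ref{main} determines $\ex(n,K_r,(k+1)K_r)$ for all large $r$. We do not settle the excluded pairs.

The formula is false for every pair $2\le s<r$. Moreover, while two constructions suffice in Theorem~\ref{emc}, no bounded number suffices here. For example, let $s=r$ be large and write $n=(r+u)k$. As $u$ increases, the extremal graph changes from $E_0$ to $E_1$ near $u=0.7$, to $E_2$ near $u=4.2$, and to $E_3$ near $u=7.2$. We justify these remarks in Section~\ref{examples}.

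\smallskip
{\noindent\bf Organisation of the paper.}
Section~\ref{notation} fixes notation and Section~\ref{examples} presents the extremal examples. In Section~\ref{derive} we state a stability result (Theorem~\ref{stab}) and deduce Theorem~\ref{main} from it. Section~\ref{aux} collects known results. In Section~\ref{tools} we prove two inequalities, which we use in Section~\ref{proof} to prove Theorem~\ref{stab}.

\section{Notation and Definitions}\label{notation}

Unless stated otherwise, $2\le r\le s$. Given an index $m\in\{0,\dots,r-1\}$, we always write $i:=r-m$. The size of a largest $K_r$-tiling in $G$ is $\nu(G)$. We write $x^+:=\max\{x,0\}$, and $[x^s]f$ for the coefficient of $x^s$ in $f$.

For $p,z\ge0$, set $P_0(p,z):=p^s/s!$ and
\[P_m(p,z):=[x^s]\,e^{px}(1+zx/m)^m\qquad(m\ge1).\]
If $p+z$ is fixed, then $P_m(p,z)$ is strictly increasing in $p$. For real $n\ge rk\ge0$, define
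\[g_m(n,k):=P_m(ik,n-ik)\quad\text{and}\quad\Psi(n,k):=\max_{0\le m<r}g_m(n,k).\]
Thus $N_s(E_m(n,k))=g_m(n,k)+O(n^{s-1})$. The functions $g_m$ and $\Psi$ are homogeneous of degree $s$, non-decreasing in $n$ and strictly increasing in $k$.

We call $m$ \emph{active at $n$} if $g_m(n,1)=\Psi(n,1)$. Let $a_m$ and $b_m$ be the partial derivatives of $\log g_m$ at $(n,1)$ with respect to $n$ and $k$. Then $na_m+b_m=s$ and $b_m>0$. Also $a_0=0$, and $a_m>0$ for $m\ge1$.

A \emph{weighted graph} is a finite graph $G$ with a \emph{mass} function $\mu:V(G)\to[0,\infty)$. Write $|\mu|$ for the total mass, $\mu|_U$ for the restriction of $\mu$ to $U$, and $e_v$ for a unit mass at $v$. For a function $f$ on $V(G)$, put $\av f_U:=\sum_{v\in U}\mu(v)f(v)$ and $\av f:=\av f_{V(G)}$. The mass of a clique is the product of the masses of its vertices, and $N_j(\mu)$ is the total mass of the copies of $K_j$. Set $d(v):=N_{s-1}(\mu|_{N(v)})$.

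A \emph{cover} is a function $w:V(G)\to[0,\infty)$ whose sum over every copy of $K_r$ is at least $1$. Let $\tau(\mu)$ be the minimum of $\av w$ over all covers, so that $\tau(\mu)\le|\mu|/r$. Vertices of mass zero can be ignored here. We write $\tau(G)$ when all masses equal $1$. By linear programming duality, $\tau(G)$ is the size of a largest fractional $K_r$-tiling.

\section{Extremal Examples}\label{examples}

\noindent{\bf Extremal Example 1.}
Every copy of $K_r$ in $E_m(n,k)$ uses at least $i$ vertices of the clique of order $i(k+1)-1$. Hence $\nu(E_m(n,k))\le k$, which gives the lower bound in Theorem~\ref{main}.

\smallskip
\noindent{\bf Extremal Example 2.}
Suppose $2\le s<r$ and $n=\lfloor(r+u)k\rfloor$, where $u>0$ is small and $k$ is large. Since $g_m(r,1)<g_0(r,1)$ for $m\ge1$, the best of our constructions is $E_0(n,k)$. Placing a balanced complete $(r-1)$-partite graph on its isolated vertices creates copies of $K_s$ but none of $K_r$. So the condition $s\ge r$ in Theorem~\ref{main} is necessary.

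\smallskip
\noindent{\bf Extremal Example 3.}
The intermediate values of $m$ are needed.

\begin{prop}
Fix $m\ge1$. There is a $u>0$ such that, if $s=r$ is sufficiently large, then $m$ is the only index active at $r+u$.
\end{prop}
\begin{proof}
Put $\psi(j):=j\log((2+u/j)/e)$. Expanding $g_j$ shows that $g_j(r+u,1)/g_0(r+u,1)\sim e^{\psi(j)}$, uniformly for $1\le j\le r^{1/3}$. For larger $j$, evaluating the generating function at $x=1$ bounds this ratio by $O(\sqrt r\,e^{\psi(j)})=o(1)$. The function $v^{-1}\log((2+v)/e)$ has a positive maximum on $(0,\infty)$, attained at a unique point $v^*$. Take $u:=mv^*$.
\end{proof}

The transition points quoted in the introduction solve $\psi(j)=\psi(j+1)$ for $j=0,1,2$, where $\psi(0):=0$.

\section{Deriving Theorem~\ref{main} from a stability result}\label{derive}

Most of our work goes into the following statement.

\begin{thm}\label{stab}
There is an absolute constant $s_0$ such that the following holds for all fixed $r\ge2$ and $s\ge\max\{r,s_0\}$. Consider a sequence of $n$-vertex graphs $G$ with $n\to\infty$ and $\nu(G)\le k$, where $n/k\to\rho\in[r,\infty)$. Suppose $N_s(G)\ge(\Psi(\rho,1)-o(1))k^s$. Then, along a subsequence, one of the following holds.
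\begin{enumerate}[{\rm (a)}]
\item We have $\rho>r$, and for some $m\ge1$ the graph $G$ differs from a copy of $E_m(n,k)$ in $o(n^2)$ pairs.
\item The index $0$ is active at $\rho$, and some set $X$ of $rk+o(n)$ vertices spans $\binom{|X|}2-o(n^2)$ edges.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $s_0\ge 1000$. Suppose there is a sequence of graphs $G$ with $n\to\infty$, $\nu(G)\le k$ and $N_s(G)>\max_mN_s(E_m(n,k))$. By Theorem~\ref{gerbner}, $k\to\infty$. Passing to a subsequence, either $k=o(n)$ or Theorem~\ref{stab} applies. Below, $\theta>0$ is a small constant, and implicit constants do not depend on $\theta$.

\smallskip
{\it Case 1: $k=o(n)$.}
Let $X$ be the set of vertices lying in at least $\theta n^{r-1}$ copies of $K_r$. These can be covered greedily, so $\sigma:=k-|X|\ge0$ and $\nu(G-X)\le\sigma$. Thus there is a set $S$ of at most $r\sigma$ vertices outside $X$ such that $G-X-S$ is $K_r$-free.

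Every $K_s$ has at most $r-1$ vertices outside $X\cup S$, and $|X\cup S|\le rk$. So each vertex of $S$ lies in at most $\theta n^{r-1}(rk)^{s-r}+O(k^{s-r+1}n^{r-2})$ copies of $K_s$. By Zykov's theorem,
\[N_s(G)\le N_s\big(K_{k-\sigma}\vee T_{r-1}(n-k+\sigma)\big)+O(\theta\sigma k^{s-r}n^{r-1}).\]
For $h<k$, passing from $K_h\vee T_{r-1}(n-h)$ to $K_{h+1}\vee T_{r-1}(n-h-1)$ creates $\Omega(\binom h{s-r}n^{r-1})$ copies of $K_s$. Summing over $k-\sigma\le h<k$ gives $N_s(G)\le N_s(E_{r-1}(n,k))$, a contradiction.

\smallskip
{\it Case 2: {\rm(a)} holds.}
Let $X$ be the clique and $Y_1,\dots,Y_m$ the independent classes of the copy of $E_m(n,k)$. All but $o(n)$ vertices are \emph{typical}, meaning that they lie in $o(n)$ of the differing pairs. A vertex with $p$ neighbours in $X$ and $y_j$ neighbours in each $Y_j$ lies in
\begin{equation}\label{degree}
[x^{s-1}]\,e^{px}\prod_{j=1}^m(1+y_jx)+o(n^{s-1})
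\end{equation}
copies of $K_s$. Let $D$ be the number of copies of $K_s$ in $E_m(n,k)$ at a vertex of $Y_1$.

Delete from $G$ all vertices lying in fewer than $D-\theta n^{s-1}$ copies of $K_s$. None of them is typical, so we obtain a graph $G'$ on $n'=n-o(n)$ vertices. Reducing the order of $E_m(n,k)$ to $n'$ loses $D+o(n^{s-1})$ copies per vertex. Hence $N_s(G')>N_s(E_m(n',k))$.

Let $X'$ consist of the vertices of $G'$ with $y_j\ge\theta n$ for all $j$. Put every other vertex into a class $Y'_j$ for which $y_j<\theta n$. Typical vertices keep their classes. By \eqref{degree}, a vertex of $Y_j'$ has only $O(\theta n)$ non-neighbours outside $Y_j'$. If $i\ge2$, then $s-1>m$, so \eqref{degree} also shows that every vertex of $X'$ has $\Omega(n)$ neighbours in $X$.

Let $M$ be a maximum matching in the union of the graphs $G'[Y_j']$. We claim that $|X'|+|M|<i(k+1)$. If not, choose $X''\subseteq X'$ and $M'\subseteq M$ with $|X''|+|M'|=i(k+1)$ and $|M'|=o(n)$. Greedily extend the edges of $M'$ and the atypical vertices of $X''$ to disjoint copies of $K_r$. Each extension uses $i-1$ further typical vertices of $X''$, and one typical vertex from each class $Y'_j$ not yet represented.

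If $k'$ tiles are still needed to reach $k+1$, then exactly $ik'$ vertices of $X''$ remain. Split them into $i$ equal sets. As $\rho>r$, we can also choose $k'$ unused typical vertices in each $Y_j'$. Every vertex in these $r$ sets has $o(n)$ non-neighbours in the other sets. So repeated use of Hall's theorem supplies the remaining $k'$ tiles, contradicting $\nu(G)\le k$.

Thus $\sigma:=i(k+1)-1-|X'|\ge|M|$, and $\sigma=o(n)$. There are at most $4\theta\sigma n$ edges inside the classes $Y_j'$. Therefore
\[N_s(G')\le N_s\big(K_{|X'|}\vee T_m(n'-|X'|)\big)+4\theta\sigma n^{s-1}\le N_s(E_m(n',k))-\Omega(\sigma n^{s-1})+4\theta\sigma n^{s-1},\]
a contradiction.

\smallskip
{\it Case 3: {\rm(b)} holds.}
Choose $X'\subseteq X$ of size $rk+o(n)$ in which every vertex has $o(n)$ non-neighbours. Let $X''\supseteq X'$ be the set of vertices with at least $\theta n$ neighbours in $X'$. Put $Y:=V(G)\setminus X''$ and $\sigma:=r(k+1)-1-|X''|$.

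Every $K_r$-tiling $\mathcal T$ covers at most $\sigma$ vertices of $Y$. Otherwise, choose a set $J$ of $(r(k+1)-|X'|)^+=o(n)$ vertices from $(X''\setminus X')\cup(Y\cap V(\mathcal T))$. Keep the tiles of $\mathcal T$ that meet $J$, and cover the rest of $J$ greedily using vertices of $X'$. By Theorem~\ref{hs} we can then tile all but at most $r-1$ of the remaining vertices of $X'$. This gives $k+1$ tiles, which is impossible.

It follows that $0\le\sigma=o(n)$, and that some set $S$ of at most $r\sigma$ vertices meets every $K_r$ that meets $Y$. Fix $v\in S$. Each vertex of $Y$ has at most $2\theta n$ neighbours in $X''$. So at most $N_{s-1}(G[Y])+4\theta n^{s-1}$ copies of $K_s$ contain $v$ and meet $Y$.

If $s>r$, then $N_{s-1}(G[Y])=o(n^{s-1})$. If $s=r$, then $g_1(\rho,1)\le g_0(\rho,1)$ implies $\rho<r+2$, so $N_{s-1}(G[Y])\le(2k)^{r-1}/(r-1)!$. In both cases
\[N_s(G)\le\binom{|X''|}s+\sigma\binom{|X''|}{s-1}\le N_s(E_0(n,k)),\]
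a contradiction.
\end{proof}

{\noindent\bf Outline of the proof of Theorem~\ref{stab}.}
We pass to fractional covers, following~\cite{afhrrs} for hypergraph matchings and~\cite{hhp} for graph tilings. The aim is to show that $N_s(\mu)\le\Psi(|\mu|,\tau(\mu))$ for every weighted graph. Consider one that nearly maximises the ratio of the two sides, and let $w$ be an optimal cover. Then $d(v)$ is essentially an affine function of $w(v)$.

Now take a vertex $v$ with $w(v)=0$ and move the mass of all its non-neighbours to $v$, as in Zykov symmetrisation~\cite{zykov}. This lowers both $\av w$ and $N_s(\mu)$. The key observation is that the loss in $N_s(\mu)$ is at most \emph{half} of what the affine function predicts. Lemma~\ref{slope} shows that $\Psi$ decreases faster than this. So $v$ is adjacent to almost everything of positive weight, and the graph is close to a join.

This argument fails when $E_0$ is a best construction and vertices of weight zero lie in few cliques. We treat that case separately, using Lemma~\ref{cost}. Optimality conditions at a point where two constructions tie, and the removal of surplus mass of weight zero, also feature in the proof of Theorem~\ref{emc} in~\cite{csw}.

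\section{The Regularity lemma and auxiliary results}\label{aux}

Regularity is needed only for the following standard lemma.

\begin{lem}\label{reg}
Let $0<\eta<1$ and let $n$ be sufficiently large. Every $n$-vertex graph $G$ has a spanning subgraph $G'$ with $e(G')\ge e(G)-\eta n^2$ and $\tau(G')\le\nu(G)+\eta n$.
\end{lem}
\begin{proof}
Apply Szemer\'edi's Regularity lemma (see~\cite{ks}) with $\eps\ll\delta\ll\eta,1/r$. Let $G'$ consist of the edges in the $\eps$-regular pairs of density at least $\delta$. Let $R$ be the reduced graph and $q$ the cluster size. A cover of $R$ lifts to a cover of $G'$, so $\tau(G')\le q\tau(R)$.

Take a fractional $K_r$-tiling $(x_K)$ of $R$ of size $\tau(R)$. For each $K$ in turn, greedily choose $\lfloor(1-\eta/2)x_Kq\rfloor$ disjoint copies of $K_r$ across the clusters of $K$. Every cluster retains at least $\eta q/2$ unused vertices, so the Key lemma~\cite{ks} always provides the next copy. Hence $\nu(G)\ge(1-\eta/2)q\tau(R)-|R|^r$.
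\end{proof}

Part (i) of the next fact is the weighted form of Zykov's theorem. Part (ii) holds because the $s$th root of the $s$th elementary symmetric polynomial is concave on the positive orthant~\cite{ml}, and $P_m(p,z)$ is a limit of such polynomials.

\begin{fact}\label{zyk}
{\rm(i)} If $G$ is $K_{m+1}$-free and $m\ge1$, then $N_j(\mu)\le\binom mj(|\mu|/m)^j$ for all $j$.
{\rm(ii)} Each $g_m$ is log-concave on $\{(n,k):n\ge rk>0\}$.
\end{fact}

The first assertion below is Platonov's local limit theorem (see~\cite{pitman}). The second follows from Chebyshev's inequality and Darroch's theorem~\cite{darroch} that an integer mean is a mode. Both results concern sums of Bernoulli variables, and extend to Poisson summands by taking limits.

\begin{fact}\label{llt}
Let $S$ be a sum of independent Bernoulli and Poisson variables, with variance $W\ge1/2$. For every integer $j$,
\[\mathbb P(S=j)=(2\pi W)^{-1/2}e^{-(j-\mathbb ES)^2/(2W)}+O(1/W).\]
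If $\mathbb ES=j$, then $\mathbb P(S=j)=\Omega(W^{-1/2})$. The implicit constants are absolute.
\end{fact}

\section{Tools for proving Theorem~\ref{stab}}\label{tools}

From now on $c:=s/r\ge1$. Our first lemma controls $\Psi$ near a point where two constructions tie.

\begin{lem}\label{slope}
There is an absolute constant $s_0$ such that the following holds for $s\ge\max\{r,s_0\}$. Let $n=r+u$ with $u>0$, and suppose at least two indices are active at $n$.
\begin{enumerate}[{\rm (i)}]
\item Let $a\ge\min\{a_m:m\text{ active}\}$ and $b:=s-na$. If $0$ is active, suppose also that $a\ge4a_1/7$. Then for every $\ell\in(0,1]$ there is a $\Delta\ge0$ such that
\[\Psi(n+\Delta,1-\ell)<\big((1-b\ell/2)^++a\Delta\big)\Psi(n,1).\]
\item If $0$ is active, then $ua_1\le1.01-(1+c)e^{-c}$, and $\Psi(n+u,L)\le L\Psi(n,1)/10$ for all $0\le L\le0.95$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose there is a sequence of counterexamples with $s\to\infty$. Asymptotic notation in this proof refers to that sequence, along which $r$ and $u$ may vary. We abbreviate $g_j(n,1)$ to $g_j$.

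\smallskip
{\it Step 1: Saddle points.}
For real $j\in(0,r-1]$ and $x>0$, put $y:=1+u/j$ and
\[\phi(j,x):=(r-j)x+j\log(1+yx)-s\log x,\qquad M(j,x):=(r-j)x+\frac{jyx}{1+yx}.\]
For integer $j$ we have $g_j=e^{\phi(j,x)}\mathbb P(S=s)$. Here $S$ is the sum of a Poisson variable of mean $(r-j)x$ and an independent binomial variable with parameters $j$ and $yx/(1+yx)$, so $\mathbb ES=M(j,x)$. Let $x=x_j$ be the unique solution of $M(j,x)=s$, and define
\[t:=1+yx,\quad h:=(r-j)x,\quad W:=h+\frac{j(t-1)}{t^2},\quad A:=\frac xt,\quad B:=h\Big(1-\frac1t\Big),\quad\Gamma:=\phi(j,x).\]
We add a subscript $j$ to these quantities when needed. At $j=0$ we use their limits: $x_0=c$, $h_0=W_0=B_0=s$, $A_0=0$ and $\Gamma_0=s-s\log c$. Note that $W$ is the variance of $S$. Since $h=s-j+j/t$ and $s\ge r$, we have
\[x\ge1,\qquad t\ge2,\qquad j\le ht,\qquad h\le W\le2h,\qquad nA+B=s.\]

At $x=x_j$ we have $x\,\partial_xM=W$ and $\partial_jM=-(x-1)-1/t-(y-1)x/t^2<0$. So $x_j$ increases with $j$, while $y_j$ decreases. Hence $A=1/(y+1/x)$ increases and $B$ decreases. Also $s-h=(1/j+1/((j+u)x))^{-1}$ increases, so $h$ decreases.

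Let $\chi_j:=d\Gamma_j/dj$. As $\partial_x\phi=(M-s)/x$, differentiation gives
\begin{gather}
\chi=\log t-x-\frac{(y-1)x}t=\log t-(1+x)\Big(1-\frac1t\Big),\label{chi}\\
-\chi'=\frac1j\Big(\frac{(y-1)x}t\Big)^2+\frac{(\partial_jM)^2}W\ge\frac1j\Big(\frac{y-1}{y+1}\Big)^2+\frac{(x-1)^2}{2h}.\label{curv}
\end{gather}
In particular $\Gamma$ is concave.

Let $m$ be the least active index, so $i\ge2$. By Fact~\ref{llt}, $\log g_j=\Gamma_j-\frac12\log W_j+O(1)$ for all integers $j$. For integers $j>m$ we have $g_j\le g_m$ and $W_j\le2W_m$, so
\begin{equation}\label{gamma}
\Gamma_j-\Gamma_m\le O(1).
\end{equation}
Thus $\chi_{m+1}\le O(1)$, and \eqref{chi} gives $t_{m+1}=O(e^{x_{m+1}})$. Therefore
\begin{equation}\label{mbound}
m+1=O(h_{m+1}e^{x_{m+1}}).
\end{equation}
Since $s\le h_{m+1}+m+1$ and $x_{m+1}\le h_{m+1}$, we conclude that $h_m\ge h_{m+1}\to\infty$.

Pass to a subsequence on which each of $m$ and $i$ is constant or tends to infinity. There are three regimes:
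\[\text{(A) $m$ is constant;}\qquad\text{(B) $m\to\infty$ and $i$ is constant;}\qquad\text{(C) $m,i\to\infty$.}\]
In (A) and (B), put $\delta:=1$ and $m_1:=m_2:=m+1$. In (C), put $\delta:=\lfloor\min\{m,i\}/100\rfloor$, $m_1:=m+\delta$ and $m_2:=m+2\delta$. Then $r-m_2\ge i/2$, so $h_j\ge h_m/2\to\infty$ for all $j\le m_2$.

For integers $j\ge1$, the partial derivatives of $g_j$ at $(n,1)$ are
\[\partial_ng_j=[x^{s-1}]e^{(r-j)x}(1+yx)^{j-1},\qquad\partial_kg_j=(r-j)\big([x^{s-1}]e^{(r-j)x}(1+yx)^j-\partial_ng_j\big).\]
So Fact~\ref{llt} and $t\ge2$ give, uniformly over integers $0\le j\le m_2$,
\begin{equation}\label{asym}
g_j\sim e^{\Gamma_j}/\sqrt{2\pi W_j},\qquad a_j=(1+o(1))A_j,\qquad b_j=(1+o(1))B_j.
\end{equation}

\smallskip
{\it Step 2: There is a constant $\eps_0>0$ such that eventually $\chi_{m_1}\le-\eps_0$. If $i$ is constant, then $\chi_{m_1}\to-\infty$.}

Let $\kappa$ be the infimum of $|\chi'|$ on $(m,m_1]$. Then
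\[\chi_{m_1}\le(\Gamma_{m_1}-\Gamma_m)/\delta-\delta\kappa/2.\]
By \eqref{gamma}, the first term is at most $O(1)$, and at most $o(1)$ in (C). It is also at most $o(1)$ in (A), by \eqref{asym} and $W_m\sim W_{m_1}\sim s$.

If $i$ is constant, then $x_m=h_m/i\to\infty$, so $\kappa\to\infty$ by \eqref{curv}. Suppose then that $i\to\infty$. If $y_{m_1}\le1.1$, then \eqref{chi} gives $\chi_{m_1}\le\log2-1+0.1<-0.2$. Otherwise \eqref{curv} gives
\[\kappa\ge\frac1{441m_1}+\frac{(x_m-1)^2}{2ix_m}.\]
In (A) this is $\Omega(1)$. In (C), either $x_m\ge2$, or $m=O(i)$ by \eqref{mbound}. Either way $\kappa=\Omega(1/m+1/i)$, and so $\delta\kappa=\Omega(1)$. This completes Step~2.

\smallskip
{\it Step 3: No index $j>m_2$ is active. Moreover, for $\Delta\ge0$ and $0\le\ell\le3/B_{m_1}$,}
\begin{equation}\label{tangent}
\Psi(n+\Delta,1-\ell)\le\Psi(n,1)\exp\big((1+o(1))A_{m_2}\Delta-(1-o(1))B_{m_2}\ell\big).
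\end{equation}

For $j\le m_2$, the required bound on $g_j(n+\Delta,1-\ell)$ follows from log-concavity, \eqref{asym} and the monotonicity of $A$ and $B$.

For the other indices, put $x:=x_{m_1}$, $t:=t_{m_1}$ and $i_1:=r-m_1$. Given any integer $j\ge1$ and any $0\le \ell<1$, define $y'$ by $jy'=n+\Delta-(r-j)(1-\ell)$. As in Step~1, $g_j(n+\Delta,1-\ell)=e^{\phi'}\mathbb P(S'=s)$, where
\[\phi':=(r-j)(1-\ell)x+j\log(1+y'x)-s\log x\]
and $S'$ has variance at least $(r-j)(1-\ell)x$. The inequality $\log(1+y'x)\le\log t-1+(1+y'x)/t$, together with \eqref{chi}, yields
\begin{equation}\label{chernoff}
\phi'\le\Gamma_{m_1}+(j-m_1)\chi_{m_1}+A_{m_1}\Delta-\frac{r-j}{i_1}B_{m_1}\ell.
\end{equation}

Now let $j=m_1+d>m_2$ and $\ell\le3/B_{m_1}=o(1)$. By Fact~\ref{llt},
\[\mathbb P(S'=s)\le K\sqrt{i_1/(r-j)}\;g_{m_1}e^{-\Gamma_{m_1}}\]
with $K=O(1)$. In (A) we have $W_{m_1}\sim i_1x$, so there we may take $K=1+o(1)$ whenever $d$ is bounded. Using $\log z\le(z-1)/\sqrt z$ for $z\ge1$, we get $\log(i_1/(r-j))\le d/\sqrt{i_1}$. Hence
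\[\log g_j(n+\Delta,1-\ell)\le\log g_{m_1}+A_{m_1}\Delta-B_{m_1}\ell+d\big(\chi_{m_1}+4/\sqrt{i_1}\big)+\log K.\]
By Step~2, the last two terms sum to at most $d\chi_{m_1}/2+\log K$. Eventually this is negative for all the relevant $d$. Indeed, $\chi_{m_1}\to-\infty$ in (B), and $d>\delta\to\infty$ in (C). In (A), either $d$ is large or $K=1+o(1)$. This completes Step~3.

\smallskip
{\it Step 4: Proof of {\rm(i)}.}
We choose positive numbers $a_*\le a$ and $b_*\ge b$ such that $q:=\limsup A_{m_2}/a_*$ and $\xi:=\liminf B_{m_2}/b_*$ satisfy
\begin{equation}\label{margin}
q<e^{2\xi-1}.
\end{equation}

Suppose first that $m\ge1$. Put $a_*:=\min\{a,A_m\}$ and $b_*:=\max\{b,B_m\}$. Some active $j\in[m,m_2]$ has $a\ge a_j$ and $b\le b_j$. So $a_*\sim A_m$ and $b_*\sim B_m$ by \eqref{asym}. We have
\[\frac{A_{m_2}}{A_m}=\frac{y_m+1/x_m}{y_{m_2}+1/x_{m_2}}\le\max\Big\{\frac{m_2}m,\frac i{r-m_2}\Big\}.\]
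Since $x_{m_2}\ge x_m\ge1$ and $y_{m_2}\ge(1+y_m)/2$, we also have
\[\frac{1-1/t_{m_2}}{1-1/t_m}\ge\frac{(1+y_m)^2}{y_m(3+y_m)}\ge\frac89.\]
In (A), $h_{m_2}\sim h_m\sim s$. So $q\le2$ and $\xi\ge8/9$, and \eqref{margin} holds because $e^{7/9}>2$. In (C), $h_{m_2}/h_m\ge(r-m_2)/i\ge0.98$. So $q\le1.03$ and $\xi\ge0.87$, which again suffices.

In (B), $x_m\to\infty$ and $y_m\sim y_{m_2}$. Hence $q=1$ and $\xi=\liminf\lambda$, where $\lambda:=h_{m+1}/h_m\in[1/2,1]$. The identity $h_j(h_j-s+j)=(r-j)jA_j$ shows that
\[h_{m+1}(h_{m+1}-s+m+1)\ge h_m(h_m-s+m)/2.\]
This rearranges to $(\lambda^2-\frac12)h_m\ge(\lambda-\frac12)(s-m)-\lambda\ge-1$. Thus $\xi\ge1/\sqrt2$, and \eqref{margin} holds.

Now suppose that $m=0$. By Step~3 the active indices are $0$ and $1$. Let $\Lambda:=(r/(r-1))^s\ge e$. The equation $g_0=g_1$ says that $1+s(1+u)/(r-1)=\Lambda$. It follows that
\begin{equation}\label{first}
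ua_1=1-\frac{1+s/(r-1)}\Lambda\qquad\text{and}\qquad b_1=(s-1)\Big(1-\frac1\Lambda\Big).
\end{equation}
Put $a_*:=4a_1/7$ and $b_*:=s-na_*=(3s+4b_1)/7$. Then $q=7/4$ and $\xi\ge7(1-1/e)/(7-4/e)>0.8$. Since $e^{0.6}>7/4$, we obtain \eqref{margin} once more.

Fix $q'>q$ and $\xi'<\xi$ with $q'<e^{2\xi'-1}$. Given $\ell\in(0,1]$, put $\beta:=\min\{b_*\ell,2\}$ and $\Delta:=\beta/(2q'a_*)$. Since $B_{m_1}\le(1+o(1))b_*$, we may apply \eqref{tangent} with $\beta/b_*\le\ell$ in place of $\ell$. This gives
\[\frac{\Psi(n+\Delta,1-\ell)}{\Psi(n,1)}\le e^{\beta/2-\xi'\beta}<1-\frac\beta2+\frac\beta{2q'}=(1-b_*\ell/2)^++a_*\Delta.\]
The strict inequality holds for all $\beta\in(0,2]$ by convexity, as it holds at $\beta=2$ and both sides agree at $\beta=0$. This proves (i).

\smallskip
{\it Step 5: Proof of {\rm(ii)}.}
Here $m=0$ and $m_1=1$. The bound on $ua_1$ follows from \eqref{first}. Indeed, if $c$ is bounded then $r\to\infty$ and $ua_1=1-(1+c)e^{-c}+o(1)$, while if $c\to\infty$ the bound is immediate.

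The second assertion is trivial for $L=0$, so let $0<L\le0.95$. Clearly $g_0(n+u,L)=L^sg_0=o(L)g_0$. Let $j\ge1$ and $x:=x_1$. As $s>j$, the coefficient $g_j(n+u,L)$ is at most $(r-j)L$ times the preceding coefficient of the same generating function. Hence $g_j(n+u,L)\le(r-j)Lxe^{\phi'}\le sLe^{\phi'}$, where $\phi'$ is as in Step~3 with $\Delta=u$ and $\ell=1-L$. We have $A_1u\le1$ and $e^{\Gamma_1}=O(\sqrt s)g_0$. So \eqref{chernoff} gives
\[g_j(n+u,L)\le O(s^{3/2})\,Lg_0\exp\big(-\eps_0(j-1)-(r-j)x/40\big).\]
Finally $j\cdot(r-j)x\ge h_1\ge s-1$, so $j+(r-j)x\ge2\sqrt{s-1}$. The bound is therefore $o(L)g_0$, as required.
\end{proof}

The second lemma shows that a cover far from the constant $1/r$ forces a loss of cliques. Define
\[\gamma(w):=1-\frac{(1-rw)^+}3+\frac{(rw-1)^+}{10c}.\]
This function is positive, increasing and concave on $[0,\infty)$.

\begin{lem}\label{cost}
Let $s\ge\max\{r,1000\}$. If $w$ is a cover of a weighted graph $(G,\mu)$, then $s!\,N_s(\mu)\le\av{\gamma(w)}^s$.
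\end{lem}
\begin{proof}
We symmetrise in the manner of Motzkin and Straus~\cite{ms}. Keeping $\av{\gamma(w)}$ fixed, choose $\mu$ to maximise $N_s(\mu)$, and then to have minimal support. As $N_s$ is affine along transfers of mass between two non-adjacent vertices, the support is a clique. We may assume it has at least $s$ vertices. Label them $v_1,v_2,\dots$ in non-decreasing order of $w$.

Truncate $w$ at $w(v_r)$ and scale it down so that $w(v_1)+\dots+w(v_r)=1$. The result is a convex combination of the functions $w_m$ $(0\le m<r)$ that equal $0$ on $v_1,\dots,v_m$ and $1/i$ elsewhere. So for some $m$,
\[\av{\gamma(w)}\ge\av{\gamma(w_m)}=\tfrac23z+\big(1+\tfrac m{10ci}\big)p,\]
where $z$ is the mass of $\{v_1,\dots,v_m\}$ and $p:=|\mu|-z$. Also $N_s(\mu)\le P_m(p,z)$ by Fact~\ref{zyk}(i). It therefore suffices to show, for $m\ge1$, that
\begin{equation}\label{pure}
s!\,P_m(p,z)=\sum_{j=0}^m\binom sj\frac{m!}{(m-j)!\,m^j}z^jp^{s-j}\le\Big(\tfrac23z+\big(1+\tfrac m{10ci}\big)p\Big)^s.
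\end{equation}

Suppose $m<100$. We may assume $p=1$. Put $v:=sz/m$ and $\omega:=0.1+2v/3$. The left side of \eqref{pure} is at most $(1+v)^m$. As $ci\le s$ and $s/m\ge10$, the right side is at least $(1+m\omega/s)^s\ge(1+\omega/10)^{10m}$. Finally $(1+\omega/10)^{10}\ge1+\omega+0.45\omega^2\ge1+v$, since $0.45\omega^2-0.5\omega+0.15$ has no real root.

Suppose $m\ge100$. We compare the two sides term by term. It is enough to show that, for $0\le j\le m$,
\[j\log\tfrac32-\tfrac{j(j-1)}{2m}\le(s-j)\log\big(1+\tfrac m{10ci}\big).\]
The left side is at most $j(0.411-j/(2m))$. This is at most $m/10$, and is negative if $j>0.9m$. For $j\le0.9m$ we have $s-j\ge c(i+m/10)$. So the right side is at least $(i+m/10)\log(1+m/(10i))\ge m/10$.
\end{proof}

\section{Cliques in weighted graphs}\label{proof}

Fix $r\ge2$ and $s\ge\max\{r,s_0\}$, where $s_0\ge1000$ is as in Lemma~\ref{slope}. Let $\Theta$ be the supremum of $N_s(\mu)/\Psi(|\mu|,\tau(\mu))$ over all weighted graphs with $\tau(\mu)>0$. Large complete graphs show that $\Theta\ge1$.

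Suppose $\tau(\mu)=1$, let $w$ be an optimal cover and let $0<\eps<1/r$. The set $\{w<\eps\}$ is $K_r$-free, and its complement has mass at most $1/\eps$. If a $K_s$ has $r-1$ vertices in this set, then its other vertices have $w\ge1-r\eps$. By Fact~\ref{zyk}(i),
\[N_s(\mu)\le\frac{(1-r\eps)^{-s}}{(s-r+1)!}\Big(\frac{|\mu|}{r-1}\Big)^{r-1}+O_\eps(|\mu|^{r-2}).\]
Thus $\Theta$ is finite, and
\begin{equation}\label{sparse}
N_s(\mu)\le(1+o(1))g_{r-1}(|\mu|,1)\quad\text{as }|\mu|\to\infty.
\end{equation}

\begin{lem}\label{structure}
Consider a sequence of weighted graphs $(G,\mu)$ with $\tau(\mu)\to1$, $|\mu|\to n<\infty$ and $N_s(\mu)\to F:=\Theta\Psi(n,1)$. Along a subsequence there are an index $m$ and disjoint sets $X,Z\subseteq V(G)$ with $\mu(X)\le i+o(1)$, such that one of the following holds:
\begin{itemize}
\item $m=0$ and $N_s(\mu|_X)\to F$;
\item $m\ge1$, $n>r$, $G[Z]$ is $K_{m+1}$-free and $\mu(X\cup Z)\to n$.
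\end{itemize}
\end{lem}

\begin{proof}
If $n=r$, take $m=0$ and $X=V(G)$. So let $u:=n-r>0$. We pass to subsequences freely. By the definition of $\Theta$, every mass function $\mu'$ on $G$ satisfies
\begin{equation}\label{max}
N_s(\mu')\le\Theta\Psi(|\mu'|,\tau(\mu')).
\end{equation}
Let $w\le1$ be an optimal cover. For small $\eps>0$, the function $(w-\eps)^+/(1-r\eps)$ is also a cover. Comparing it with $w$ gives $\mu(\{w>0\})\le r\tau(\mu)$. So $V_0:=\{w=0\}$ has mass at least $u-o(1)$.

For $f:V(G)\to[-1,1]$ we have $N_s((1+\eps f)\mu)=N_s(\mu)+\eps\av{fd}+O(\eps^2)$. By \eqref{max}, it follows that $\av{fd}\le o(1)$, uniformly over all such $f$ with $\av f=\av{fw}=0$. By duality between $L^1$ and $L^\infty$, there are reals $a,b$ with
\begin{equation}\label{kkt}
\big\langle|d-F(a+bw)|\big\rangle=o(1).
\end{equation}
They are bounded, because $d$ is bounded, $\mu(V_0)\ge u-o(1)$ and $\av w\to1$. So we may take them to be constant. Since $\av d=sN_s(\mu)$, we have $na+b=s$. Scaling the mass on $V_0$ by $1\pm\eps$ in \eqref{max} gives
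\[\min\{a_m:m\text{ active}\}\le a\le\max\{a_m:m\text{ active}\}.\]
In particular $b>0$. By \eqref{kkt}, all but $o(1)$ of the mass lies on \emph{good} vertices, namely those with $d(v)=F(a+bw(v))+o(1)$ for a suitable uniform error term.

\smallskip
{\bf Case 1:} The index $0$ is active and $a<4a_1/7$.

We show that $a=0$. Then the copies of $K_s$ meeting $V_0$ have total mass $o(1)$, and we can take $m=0$ and $X=\{w>0\}$. If $0$ is the only active index, then $a=a_0=0$. So we may assume that Lemma~\ref{slope}(ii) applies.

Let $L:=\lim\av{(rw-1)^+}$. Obtain $\mu_0$ by scaling down the mass on $V_0$ until $|\mu_0|=r\tau(\mu)$. Then $N_s(\mu_0)\ge F(1-ua)-o(1)$. With respect to $\mu_0$, the function $rw-1$ has total $0$, so its positive and negative parts both have total $L+o(1)$. Lemma~\ref{cost} gives
\[F(1-ua)\le\frac1{s!}\Big(r-\Big(\frac13-\frac1{10c}\Big)L\Big)^s\le g_0(n,1)\,e^{-(c/3-0.1)L}.\]
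As $F\ge g_0(n,1)$, we obtain
\begin{equation}\label{deficit}
1-ua\le e^{-(c/3-0.1)L}.
\end{equation}

On the other hand, Lemma~\ref{slope}(ii) and the convexity of $(1+c)e^{-c}$ on $[1,\infty)$ give
\[1-ua>0.422+\tfrac47(1+c)e^{-c}\ge0.422+\tfrac47e^{-2}(7-2c)^+>e^{-0.95(c/3-0.1)}.\]
For the last inequality, convexity and monotonicity leave only $c=1$ and $c=3.5$ to check. There the left side is at least $0.808$ and $0.422$, while the right side is at most $0.802$ and $0.364$. Hence $L<0.95$, and \eqref{deficit} gives $ua\ge1-e^{-0.23L}\ge L/5$.

Take a good vertex $v\in V_0$. Every $K_{r-1}$ in $N(v)$ has $w$-sum at least $1$. So $(rw-1)^+$ is a cover of $G[N(v)\cup\{v\}]$. Applying \eqref{max} to $\mu|_{N(v)}+ue_v$ yields
\[uaF\le\Theta\Psi(n+u,L)\le FL/10.\]
Thus $L=0$ and $a=0$.

\smallskip
{\bf Case 2:} Either $0$ is not active, or $a\ge4a_1/7$.

Note that $a>0$ in this case.

\begin{claim}\label{half}
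If $v$ is a good vertex with $w(v)=o(1)$ and $U:=V(G)\setminus N(v)$, then $\av w_U=o(1)$.
\end{claim}

{\noindent\it Proof of Claim~\ref{half}.}
Suppose that $\av w_U\to\ell>0$ and $\mu(U)\to z$ along a subsequence. Let $F_j$ be the limiting mass of the copies of $K_s$ with exactly $j$ vertices in $U$. Then $\sum_jF_j=F$, and $\sum_jjF_j=F(az+b\ell)$ by \eqref{kkt}. A copy counted by $F_1$ has its other $s-1$ vertices in $N(v)$, so $F_1\le Faz$. Hence
\[\sum_{j\ge2}jF_j\ge Fb\ell.\]

For $0\le\eps\le1$ and $\Delta\ge0$, let $\mu':=\mu-\eps\mu|_U+(\eps z+\Delta)e_v$. Then $|\mu'|\to n+\Delta$ and $\tau(\mu')\le1-\eps\ell+o(1)$. Moreover,
\[N_s(\mu')\to\sum_jF_j(1-\eps)^j+Fa(\eps z+\Delta).\]
For $j\ge2$ we have $(1-\eps)^j\ge1-j\eps+j\eps^2/2$. So \eqref{max} gives
\begin{equation}\label{move}
\Psi(n+\Delta,1-\eps\ell)\ge\big((1-\eps b\ell+\eps^2b\ell/2)^++a\Delta\big)\Psi(n,1).
\end{equation}
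If at least two indices are active, then \eqref{move} with $\eps=1$ contradicts Lemma~\ref{slope}(i).

Otherwise there is a unique active index $j$, and $(a,b)=(a_j,b_j)$. Take $\eps>0$ small and $\Delta:=\eps b\ell/a$. The left side of \eqref{move} is then $g_j(n+\Delta,1-\eps\ell)$, which is at most $g_j(n,1)$ by log-concavity. The right side exceeds $g_j(n,1)$, a contradiction.\qed

\smallskip
We may assume that the distribution of $w$ under $\mu$ converges weakly. Let $\eta\to0$ so slowly that $\mu(\{w\le\eta\})$ tends to the mass of the limit at $0$. Then
\begin{equation}\label{gap}
\lim_{\delta\to0}\limsup\mu(\{\eta<w\le\delta\})=0.
\end{equation}
Let $Z$ be the set of good vertices with $w\le\eta$, and let $Q$ be a largest clique in $G[Z]$. We may assume that $m:=|Q|\in\{1,\dots,r-1\}$ is constant. Let $X$ be the set of common neighbours of $Q$ with $w>\eta$. By Claim~\ref{half} and \eqref{gap}, $\mu(X\cup Z)\to n$.

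It remains to bound $\mu(X)$. Every $K_r$ in $G[X\cup Z]$ has at least $i$ vertices in $X$. Every $K_i$ in $G[X]$ has $w$-sum at least $1-m\eta$. So for fixed $0<\delta<1/r$, we obtain a cover by taking $(w-\delta)^+/(1-m\eta-i\delta)$ on $X$, zero on $Z$, and $1$ elsewhere. Since $\tau(\mu)\to1$,
\[1-i\delta\le\av{(w-\delta)^+}_X+o(1)\le1-\delta\mu(X\cap\{w>\delta\})+o(1).\]
Together with \eqref{gap}, this gives $\mu(X)\le i+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Consider any sequence as in Lemma~\ref{structure}. If $m\ge1$, then Fact~\ref{zyk}(i) gives
\begin{equation}\label{chain}
N_s(\mu)\le\sum_{j=0}^mN_j(\mu|_Z)N_{s-j}(\mu|_X)+o(1)\le P_m(\mu(X),\mu(Z))+o(1)\le g_m(n,1)+o(1).
\end{equation}
If $m=0$, then $N_s(\mu)\le\mu(X)^s/s!+o(1)\le g_0(n,1)+o(1)$. So the existence of such a sequence forces $\Theta=1$. But if $\Theta>1$, then such a sequence exists, by scaling and \eqref{sparse}. Hence $\Theta=1$.

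Now let $G$ be as in the theorem. By Lemma~\ref{reg}, deleting $o(n^2)$ edges leaves a graph $G'$ with $\tau(G')\le k+o(n)$. Give each vertex of $G'$ mass $1/k$. Then $|\mu|\to\rho$, $\tau(\mu)\le1+o(1)$ and $N_s(\mu)\ge\Psi(\rho,1)-o(1)$. As $\Theta=1$ and $\Psi$ is strictly increasing in its second argument, we have $\tau(\mu)\to1$ and $N_s(\mu)\to\Psi(\rho,1)$. Apply Lemma~\ref{structure} with $\rho$ in the role of $n$. All the estimates in the previous paragraph must be asymptotically tight.

In particular $m$ is active at $\rho$, $|X|=ik+o(n)$, and $G'[X]$ misses only $o(n^2)$ edges. If $m=0$, this is (b). If $m\ge1$, then tightness in \eqref{chain} also shows that $o(n^2)$ edges are missing between $X$ and $Z$, and that $e(G'[Z])=e(T_m(|Z|))-o(n^2)$. As $G'[Z]$ is $K_{m+1}$-free, the Erd\H{o}s--Simonovits stability theorem~\cite{sim} shows that it differs from $T_m(|Z|)$ in $o(n^2)$ pairs. This gives (a).
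\end{proof}

\section{Concluding remarks}

The equality $\Theta=1$ gives a fractional version of Theorem~\ref{main} that needs no lower bound on the order of the graph.

\begin{thm}
Let $r\ge2$ and $s\ge\max\{r,s_0\}$. If a largest fractional $K_r$-tiling of an $n$-vertex graph $G$ has size $k$, then $N_s(G)\le\Psi(n,k)$.
\end{thm}

We have not computed $s_0$, and our estimates would give a very large value. We conjecture that Theorem~\ref{main} holds for all $s\ge r\ge2$. For $3\le s<r$, Extremal Example~2 shows that further constructions are needed, and it would be interesting to identify them.

\end{document}
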